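# A short proof of optimal recovery in sparse block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mossel, Neeman and Sly proved that, in the block model with two classes and edge probabilities $a/n$ and $b/n$, a polynomial time algorithm labels the largest possible fraction of nodes correctly, provided that $(a-b)^2\ge C(a+b)$ for a large constant $C$. The hard step is to show that noise at the leaves of a tree does not lower the accuracy of reconstructing the root. We prove this step from one power series with nonnegative coefficients, which yields a bounded quantity that increases along belief propagation. The argument needs no preliminary estimates and no division into parameter regimes, and it gives optimal recovery whenever $(a-b)^2>2(a+b)$.

## 1. Introduction

### 1.1. Sparse stochastic block models

The stochastic block model [9] is a random graph whose nodes carry hidden labels, with edge probabilities that depend on the labels. We consider two classes and bounded average degree. Some nodes are then isolated, so the best one can hope for is to label a certain fraction correctly.

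Decelle et al. [4] predicted that one can beat random guessing exactly when $(a-b)^2>2(a+b)$, and this was confirmed in [11, 12, 14]. Mossel, Neeman and Sly [13] then found the optimal accuracy for large $(a-b)^2/(a+b)$ and gave an efficient algorithm that attains it. They reduced the question to *robust reconstruction* on trees: far from the root, noisy labels should be as useful as exact ones.

There are three earlier approaches to the tree statement.

- The proof in [13] first shows, using weighted majorities and electrical networks, that the noisy estimator is already very accurate. It then proves contraction of the belief propagation recursion, with separate arguments for weak and strong edge correlations.
- Abbe, Cornacchia, Gu and Polyanskiy [1] gave a much shorter proof using channel degradation and the Bhattacharyya coefficient. It also combines a contraction estimate with a preliminary lower bound on the information reaching the root, and it requires $(a-b)^2/(2(a+b))$ to exceed roughly $3.513$.
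- Yu and Polyanskiy [16] settled all parameters. They proved a strict form of the stringy tree lemma of Evans et al. [5] and deduced contraction in a new metric, the degradation index.

Recently, Hopkins et al. [10] showed that optimal recovery can be initialized from an eigenvector of the nonbacktracking matrix. Their analysis takes the tree statement as an input.

### 1.2. Our results: Optimal reconstruction

We give a new proof of the following theorem.

**Theorem 1.1 (informal).** *If $(a-b)^2>2(a+b)$, then a polynomial time algorithm achieves, with probability tending to one, the best asymptotic accuracy available to any algorithm.*

The statement is known: it is the main theorem of [13], in the range later obtained in [16]. Our contribution is the proof of the tree statement, which occupies Section 3. It uses no contraction estimate, no majority estimator, no stringy tree lemma and no knowledge of the reconstruction threshold.

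Section 4 proves both directions of the reduction from graphs to trees from a single coupling lemma. The only research result that we use without proof is the existence of an algorithm that beats random guessing. It serves as a black box, as it does in [13].

### 1.3. The main idea

Suppose that a hidden sign can be observed through a strong channel or a weak one. We show that one strong observation and $j$ weak ones share at least as much information as $j$ strong observations and one weak one. Here information is measured by symmetrized relative entropy.

Take the strong channel to be the limit of exact reconstruction, and the weak one to be noisy reconstruction from depth $k$. The inequality then says that the information they share increases with $k$. Since it is bounded, its increments vanish, and this forces the two channels to agree in the limit.

Several ingredients have precedents. The calculus of symmetric channels, including their ordering and moment expansions, is standard in coding theory [15]; the ordering was applied to this problem in [1, 16]. Starting the recursion below the fixed point is a device from [16]. Formentin and Külske [6] used the symmetrized entropy of a single channel as a Lyapunov function to prove non-reconstruction. Pairing each of two solutions with the equation for the other is familiar from uniqueness proofs for sublinear elliptic equations [2]. To our knowledge, the inequality above (Proposition 3.3) and the resulting monotone quantity are new.

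## 2. Definitions and main results

### 2.1. The block model

Fix $a,b>0$ and put
$$d=\frac{a+b}{2},\qquad \theta=\frac{a-b}{a+b}\in(-1,1).$$

**Definition 2.1 (Block model).** Under $\mathcal G(n,a/n,b/n)$, the vertices of $[n]$ receive independent uniform labels $\sigma_v\in\{\pm1\}$. Given the labels, pairs are joined independently, with probability $a/n$ if their labels agree and $b/n$ if they differ.

We write a.a.s. for "with probability tending to one as $n\to\infty$."

### 2.2. Broadcasting on trees

Let $T$ be a Galton–Watson tree with root $\rho$ and $\mathrm{Pois}(d)$ offspring, and let $L_k$ be its $k$th generation.

**Definition 2.2 (Broadcast process).** The label $\sigma_\rho$ is a uniform sign. Each child independently copies its parent's label with probability $(1+\theta)/2$, and otherwise takes the opposite label. For $t\in[-1,1]$, the *noisy labels with correlation $t$* are signs $\tau_u$ that are independent given $(T,\sigma)$ and have means $t\sigma_u$.

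The noisy and exact *magnetizations* of the root are
$$Y_k^t=\mathbb E[\sigma_\rho\mid T,\tau_{L_k}],\qquad X_k=Y_k^1 .$$
The best guess of $\sigma_\rho$ from $(T,\tau_{L_k})$ is correct with probability $(1+\mathbb E|Y_k^t|)/2$.

### 2.3. Reconstruction probabilities on trees and graphs

**Definition 2.3 (Tree accuracy).** Let $x_*=\lim_k\mathbb E|X_k|$, which exists by Lemma 3.1 below, and let $p_T(a,b)=(1+x_*)/2$.

**Definition 2.4 (Graph accuracy).** For a function $f$ from graphs to labelings, let
$$\operatorname{acc}(f,G,\sigma)=\frac12+\frac12\Big|\frac1n\sum_v f(G)_v\,\sigma_v\Big|.$$
As in [13], set
$$p_G(a,b)=\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\ \sup_f\ \sup\{p:\Pr(\operatorname{acc}(f,G,\sigma)\ge p)\ge\varepsilon\}.$$

### 2.4. Our results

**Theorem 2.5 (Optimal recovery).** *If $(a-b)^2>2(a+b)$, then $p_G(a,b)=p_T(a,b)$. Moreover, there is a polynomial time algorithm that, for all such $a,b$ and every $\varepsilon>0$, a.a.s. has accuracy at least $p_G(a,b)-\varepsilon$.*

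Thus the main theorem of [13] holds with any $C>2$. Following the conventions there, the algorithm is given $a$ and $b$, may use randomness, and performs real arithmetic at unit cost.

The main step is the following theorem. The flip probability $\delta$ of [13] corresponds to $t=1-2\delta$.

**Theorem 2.6 (Robust reconstruction).** *For all $a,b>0$ and $t\in(0,1]$, we have $\mathbb E|Y_k^t|\to x_*$ as $k\to\infty$.*

### 2.5. Algorithm outline

We keep the plan of [13]. To label $v$, delete a neighborhood of $v$ and run the black box on the remaining graph. On the boundary of the neighborhood, its output behaves like noisy labels with some unknown correlation $t$, which may be negative. We estimate $t$ from the neighbors of one held-out vertex of high degree, as Chin and Sly [3] do for several communities; see also [8]. Belief propagation then carries the boundary values to $v$. Because the estimate of $t$ has a sign, it also makes the different runs of the black box consistent with one another.

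## 3. Robust reconstruction on trees

### 3.1. Magnetization

By Bayes' rule, $Y_k^t$ is the value at the root of the belief propagation recursion
$$Y_u=\tanh\Big(\sum_{w\text{ child of }u}\operatorname{artanh}(\theta Y_w)\Big),\tag{3.1}$$
started from $Y_w=t\tau_w$ for $w\in L_k$. We first express this recursion in terms of distributions.

In this section, a *law* is a probability measure on $[-1,1]$ that is invariant under $x\mapsto-x$. It is *interior* if its support lies in $(-1,1)$. If $X$ has law $\alpha$, we write $\theta\alpha$ for the law of $\theta X$, which is always interior, and we put
$$m(\alpha)=\mathbb E X^2,\qquad q(\alpha)=\mathbb E[X^2(1-X^2)].$$
Let $\pi_t$ be the uniform law on $\{-t,t\}$.

A law $\alpha$ describes an observation of a uniform sign, through the distribution of the posterior mean. Given that the sign is $\pm1$, this posterior mean has distribution $(1\pm x)\,\alpha(dx)$. Two conditionally independent observations with interior laws $\alpha,\beta$ therefore have joint distribution $(1+xy)\,\alpha(dx)\beta(dy)$, and their combined posterior mean is $(x+y)/(1+xy)$. Its law $\alpha*\beta$ is interior and is given by
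$$\int f\,d(\alpha*\beta)=\mathbb E\Big[(1+XY)\,f\Big(\frac{X+Y}{1+XY}\Big)\Big],\tag{3.2}$$
where $X\sim\alpha$ and $Y\sim\beta$ are independent.

Combining observations is commutative and associative. We write $\alpha^j$ for the $j$-fold product, with $\alpha^0=\delta_0$. Passing through an edge multiplies a posterior mean by $\theta$, so $Y_k^t$ has law $\Phi^k\pi_t$, where
$$\Phi\nu=\sum_{j\ge0}P_j\,(\theta\nu)^j,\qquad P_j=e^{-d}\frac{d^j}{j!}.$$

Write $\beta\preceq\alpha$ if $\int f\,d\beta\le\int f\,d\alpha$ for every continuous convex $f$ on $[-1,1]$.

**Lemma 3.1.** *The product $*$ and the map $\Phi$ preserve $\preceq$. The laws $\Phi^k\pi_1$ converge weakly to a law $\mu$ with $\Phi\mu=\mu$. In particular, $x_*=\int|x|\,d\mu$.*

*Proof.* If $f$ is affine, the integrand in (3.2) is affine in each variable separately. A continuous convex $f$ is a supremum of affine functions, so for such $f$ the integrand is convex in each variable. Hence $*$ preserves the order. So do scaling and mixing, and therefore so does $\Phi$.

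Every law is dominated by $\pi_1$, so the sequence $\Phi^k\pi_1$ is decreasing. Its even moments decrease and its odd moments vanish, so it converges weakly. By (3.2), $\Phi$ is weakly continuous, and so the limit is a fixed point. ∎

### 3.2. The information shared by two observations

For independent $X\sim\alpha$, $Y\sim\beta$ and $Z\sim\gamma$, define
$$J(\alpha,\beta)=\mathbb E[XY\log(1+XY)],$$
$$K(\alpha,\beta;\gamma)=\mathbb E[XY\log(1+XY+YZ+ZX)].$$
We use $J$ when at least one law is interior, and $K$ when all three are. The integrands are then bounded. The quantity $J$ is the symmetrized relative entropy between the joint distribution of two observations and the product of their marginals.

Both $J$ and $K$ are symmetric in $\alpha,\beta$. Also, $J$ is linear in each argument, $J(\alpha,\delta_0)=0$, and
$$J(\theta\alpha,\beta)=J(\alpha,\theta\beta).\tag{3.3}$$
By (3.2),
$$J(\alpha*\beta,\gamma)=\mathbb E\Big[(X+Y)Z\,\log\frac{1+XY+YZ+ZX}{1+XY}\Big].$$
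The denominator contributes nothing, because $\mathbb EZ=0$. Hence
$$J(\alpha*\beta,\gamma)=K(\alpha,\gamma;\beta)+K(\beta,\gamma;\alpha).\tag{3.4}$$

The one computation in the proof shows that $K$ is decreasing in its last argument.

**Lemma 3.2.** *For interior laws $\alpha,\beta$ and $\gamma'\preceq\gamma$,*
$$K(\alpha,\beta;\gamma')-K(\alpha,\beta;\gamma)\ \ge\ q(\alpha)\,q(\beta)\,\big(m(\gamma)-m(\gamma')\big)\ \ge\ 0.$$

*Proof.* Condition on $|X|=x$, $|Y|=y$ and $Z=z$, and put
$$r=\frac{x+y}{1+xy},\qquad s=\frac{x-y}{1-xy}.$$
Then
$$r^2-s^2=\frac{4xy(1-x^2)(1-y^2)}{(1-x^2y^2)^2}\ge0.$$
Averaging the integrand of $K$ over the four signs of $(X,Y)$ gives
$$\frac{xy}{4}\log\frac{(1+xy)^2(1-r^2z^2)}{(1-xy)^2(1-s^2z^2)}
=xy\operatorname{artanh}(xy)-\sum_{j\ge1}\frac{xy\,(r^{2j}-s^{2j})}{4j}\,z^{2j}.$$
Every coefficient in the sum is nonnegative, and the first is at least $x^2(1-x^2)\,y^2(1-y^2)$. Each function $z^{2j}$ is convex, so its mean under $\gamma$ is at least its mean under $\gamma'$. Keep the term $j=1$ and average over $x$ and $y$. ∎

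### 3.3. Exchanging strong and weak observations

**Proposition 3.3.** *If $\beta\preceq\alpha$ are interior laws, then*
$$J(\alpha,\beta^j)\ge J(\alpha^j,\beta)\qquad\text{for all }j\ge0.$$
*For $j=2$, the difference is at least $2q(\alpha)q(\beta)(m(\alpha)-m(\beta))$.*

*Proof.* Let $N=j+1$, and for $0\le i\le N$ put
$$\Delta_i=J(\alpha^i,\beta^{N-i})-J(\alpha^{N-i},\beta^i).$$
Then $\Delta_{N-i}=-\Delta_i$ and $\Delta_N=0$. We must show that $\Delta_1\ge0$.

Suppose that $h,i,l\ge0$ and $h+i+l=N$. By (3.4),
$$\Delta_h=K(\alpha^h,\beta^i;\beta^l)+K(\alpha^h,\beta^l;\beta^i)-K(\alpha^i,\beta^h;\alpha^l)-K(\alpha^l,\beta^h;\alpha^i).$$
Adding the corresponding formulas for $\Delta_i$ and $\Delta_l$ gives
$$\Delta_h+\Delta_i+\Delta_l=\sum\big[K(\alpha^{h'},\beta^{i'};\beta^{l'})-K(\alpha^{h'},\beta^{i'};\alpha^{l'})\big],\tag{3.5}$$
where $(h',i',l')$ runs over the six permutations of $(h,i,l)$, counted with multiplicity.

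Since $\beta^{l'}\preceq\alpha^{l'}$, every bracket is nonnegative by Lemma 3.2. As $\Delta_l=-\Delta_{h+i}$, this says that $\Delta_{h+i}\le\Delta_h+\Delta_i$. Therefore $0=\Delta_N\le N\Delta_1$.

When $j=2$, take $h=i=l=1$ in (3.5). This gives $\Delta_1=2[K(\alpha,\beta;\beta)-K(\alpha,\beta;\alpha)]$, and Lemma 3.2 gives the stated bound. ∎

### 3.4. Completing the proof

*Proof of Theorem 2.6.* For $0\le t'\le t\le1$ we have $\pi_{t'}\preceq\pi_t\preceq\pi_1$. Lemma 3.1 then gives
$$\mathbb E|Y_k^{t'}|\le\mathbb E|Y_k^t|\le\mathbb E|X_k|.$$
We may therefore assume that $0<t\le x_*$. In particular, $\mu\ne\delta_0$ and $\theta\ne0$.

A variable with law $\mu$ is its absolute value times an independent uniform sign, so Jensen's inequality gives $\pi_t\preceq\pi_{x_*}\preceq\mu$. Hence $\nu_k:=\Phi^k\pi_t\preceq\mu$ for every $k$. Define
$$\Psi_k=J(\theta\mu,\nu_k).$$

Put $\alpha=\theta\mu$ and $\beta=\theta\nu_k$. Using $\nu_{k+1}=\Phi\nu_k$ in the first line, and (3.3) and $\mu=\Phi\mu$ in the second, we get
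$$\begin{aligned}
\Psi_{k+1}&=J(\alpha,\Phi\nu_k)=\sum_jP_j\,J(\alpha,\beta^j),\\
\Psi_k&=J(\Phi\mu,\beta)=\sum_jP_j\,J(\alpha^j,\beta).
\end{aligned}$$
Compare the sums term by term using Proposition 3.3, and keep the gain at $j=2$. Since $q(\theta\nu)\ge\theta^2(1-\theta^2)m(\nu)$ for every law $\nu$,
$$\Psi_{k+1}-\Psi_k\ \ge\ c\,m(\nu_k)\big(m(\mu)-m(\nu_k)\big)\ \ge\ 0,\tag{3.6}$$
where $c=2P_2\theta^6(1-\theta^2)^2m(\mu)>0$.

For $0<|s|\le|\theta|$ we have $0<s\log(1+s)\le s^2/(1-|\theta|)$. Together with (3.6), this gives
$$0<\Psi_0\le\Psi_k\le\frac{m(\nu_k)}{1-|\theta|}\le\frac1{1-|\theta|}.$$
Thus $m(\nu_k)$ stays bounded away from zero, and the increments of $\Psi_k$ tend to zero. By (3.6), $m(\nu_k)\to m(\mu)$.

Finally, for any polynomial $f$ there is an $M$ such that both functions $Mx^2\pm f(x)$ are convex on $[-1,1]$. Since $\nu_k\preceq\mu$,
$$\Big|\int f\,d\mu-\int f\,d\nu_k\Big|\le M\big(m(\mu)-m(\nu_k)\big)\to0.$$
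So $\nu_k\to\mu$ weakly, and $\mathbb E|Y_k^t|\to x_*$. ∎

## 4. From trees to graphs

From now on $(a-b)^2>2(a+b)$, so that $\theta\neq0$ and $d>1$. We use the following result of Mossel, Neeman and Sly [14]; Massoulié [11] independently established the same threshold.

**Theorem 4.1 (Weak recovery).** *There is a polynomial time algorithm, `Partition`, with the following property. If $(a-b)^2>2(a+b)$, then there is an $\varepsilon_0=\varepsilon_0(a,b)>0$ such that, on input $G\sim\mathcal G(n,a/n,b/n)$, its output $\zeta\in\{\pm1\}^n$ a.a.s. satisfies $|\frac1n\sum_v\zeta_v\sigma_v|\ge\varepsilon_0$.*

Let $B(v,r)$ be the ball of radius $r$ around $v$, and set
$$U=\{1,\dots,\lfloor n^{1/10}\rfloor\},\qquad R=\lceil\log\log\log n\rceil.$$

**Algorithm 1.** Let $u_*$ be the first vertex of largest degree in $U$, and let $D$ be its degree. For each $v\notin U$:

1. Run `Partition` on $H=G\setminus(U\cup B(v,R-1))$. Call its output $\zeta$, and let $\bar\zeta$ be the average of $\zeta$.
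2. Draw independent signs $\xi_w$, for $w\in H$, with means $(\zeta_w-\bar\zeta)/2$.
3. Let $\hat t$ be $\frac1{\theta D}\sum_{w\sim u_*}\xi_w$, truncated to $[-1,1]$.
4. On the tree formed by the edges meeting $B(v,R-1)$, run (3.1) from the values $\hat t\xi_w$ at depth $R$. Let $\hat\sigma_v$ be the sign of the result at $v$, with $\operatorname{sgn}0=1$.

If $v\in U$, or if one of these steps is undefined, set $\hat\sigma_v=1$.

The algorithm calls `Partition` at most $n$ times, and so it runs in polynomial time.

### 4.1. Coupling graphs and trees

We need a version of the local coupling of [12] that also describes the rest of the graph. Fix $A\subset[n]$ with $|A|\le n^{1/10}+1$, and radii $r_u\in\{1,\dots,R\}$ for $u\in A$. The *glued model* builds a labeled graph on $[n]$ in three steps.

1. For each $u\in A$, draw an independent labeled broadcast tree of depth $r_u$. Call its vertices at depth $r_u$ *boundary* vertices and the others *inner* vertices. Name the root $u$, and give all other inner vertices distinct, uniformly random names in $[n]\setminus A$. Let $I$ be the set of names of all inner vertices.
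2. On the $n'=n-|I|$ remaining names, independently draw $(H,\sigma_H)\sim\mathcal G(n',a/n',b/n')$.
3. Identify each boundary vertex, independently, with a uniformly random vertex of $H$ that has the same label.

Let $\mathcal E$ be the event that the forest has at most $n^{1/5}$ vertices, both label classes of $H$ have size within $n^{2/3}$ of $n/2$, and step 3 picks distinct vertices. The expected size of the forest is at most $|A|(R+1)d^R=n^{1/10+o(1)}$. Markov's inequality, Chebyshev's inequality and a union bound therefore show that $\mathcal E$ holds a.a.s. If the construction cannot be carried out, which happens only off $\mathcal E$, we return an arbitrary labeled graph.

On $\mathcal E$, the graph determines the pieces: $I=\bigcup_{u\in A}B(u,r_u-1)$, the forest consists of the edges meeting $I$, and $H=G\setminus I$.

**Lemma 4.2.** *The total variation distance between the glued model and $\mathcal G(n,a/n,b/n)$ tends to zero, uniformly in $A$ and the radii.*

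*Proof.* First replace $a/n',b/n'$ by $a/n,b/n$ in step 2. When $|I|\le n^{1/5}$, this changes fewer than $n^2$ edge probabilities, each of order $1/n$, by $O(n^{-9/5})$. The relative entropy between the two versions is $O(n^{-3/5})$, so by Pinsker's inequality the change is negligible.

Now fix a labeled graph that arises on $\mathcal E$. Suppose it has $i$ inner and $\ell$ boundary vertices, so that its forest has $g=i+\ell-|A|$ edges. Let $W$ be the product over these edges of $a$ or $b$, according as the endpoints agree or not. Let $h$ be the probability of $(H,\sigma_H)$ in the modified step 2.

In the block model, the non-edges meeting $I$ contribute the factor $\exp(-di+O(in^{-1/3}))$. The probability of our labeled graph is therefore
$$(1+o(1))\,2^{-i}\,W n^{-g}e^{-di}\,h.\tag{4.1}$$

In the glued model, let $D_u$ be the number of children of $u\in I$. Each ordering of the children gives an ordered labeled forest of probability
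$$2^{-|A|}\,W2^{-g}\prod_{u\in I}\frac{e^{-d}}{D_u!},$$
and there are $\prod_uD_u!$ orderings. The required names and identifications have probability $(1+o(1))\,n^{-(i-|A|)}(2/n)^\ell$. Multiplying these factors with $h$ gives (4.1) again. The errors are uniform and $\mathcal E$ holds a.a.s., so the lemma follows. ∎

### 4.2. The upper bound

**Proposition 4.3.** *For every $\varepsilon>0$, uniformly over all possibly randomized estimators $f$, a.a.s.*
$$\Big|\frac1n\sum_vf(G)_v\,\sigma_v\Big|\le x_*+\varepsilon.$$

*Proof.* Permute the vertices at random before applying $f$, and undo the permutation afterwards. This preserves the distribution of the left side and makes the products $f(G)_v\sigma_v$ exchangeable. Their averages over $[n]$ and over $U$ then differ by at most $|U|^{-1/2}$ in $L^2$. So it suffices to bound the average over $U$.

By Lemma 4.2, we may use the glued model with $A=U$ and all radii equal to $R$. Condition on everything except the labels of the inner vertices. This fixes $f(G)$. The names and steps 2 and 3 depend only on the shapes of the trees and on their boundary labels. Hence the root labels $\sigma_u$, $u\in U$, are conditionally independent, and their conditional means $X_{u,R}$ are i.i.d. copies of $X_R$. Two applications of Chebyshev's inequality give, a.a.s.,
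$$\Big|\frac1{|U|}\sum_{u\in U}f(G)_u\sigma_u\Big|\le\frac1{|U|}\sum_{u\in U}|X_{u,R}|+o(1)=\mathbb E|X_R|+o(1).$$
The right side tends to $x_*$. ∎

### 4.3. Calculating $v$'s label

**Proposition 4.4.** *Uniformly in $v\notin U$, we have $\mathbb E[\sigma_{u_*}\sigma_v\hat\sigma_v]\ge x_*-o(1)$.*

*Proof.* Use the glued model with $A=U\cup\{v\}$, with radius $1$ on $U$ and radius $R$ at $v$. On $\mathcal E$, its graph $H$ is the one used by the algorithm, and $u_*$ is the first root in $U$ with the most children. Generate $\zeta$ and $\xi$ from $H$ as in the algorithm, and set
$$t=\frac1{n'}\sum_{w\in H}\sigma_w\xi_w .$$
Let $\mathcal F$ be generated by the unlabeled forest, the names of the inner vertices, $(H,\sigma_H)$ and $\xi$. Then $t$, $u_*$ and $D$ are $\mathcal F$-measurable. Given $\mathcal F$, the labels on the trees are still independent broadcast processes.

*The boundary signs are noisy labels.* By Chebyshev's inequality, a.a.s. the averages of $\sigma$ and of $\xi$ over $H$ are $O(n^{-1/3})$, and
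$$t=\frac1{2n'}\sum_{w\in H}\sigma_w\zeta_w+O(n^{-1/3}).$$
Theorem 4.1 gives $|t|\ge\varepsilon_0/3$ a.a.s. Moreover, the average of $\xi$ over the vertices of $H$ with label $s$ is
$$\frac{\sum_w(1+s\sigma_w)\xi_w}{\sum_w(1+s\sigma_w)}=st+O(n^{-1/3}).$$
Each of the at most $n^{1/5}$ boundary vertices reads $\xi$ at an independent uniform vertex of its own class. At a cost of $o(1)$ in total variation, we may therefore replace the signs read at the boundary by signs $\tau_w$ that, given $\mathcal F$ and the forest labels, are independent with means $t\sigma_w$. We make this replacement in steps 3 and 4 of the algorithm.

*The estimate $\hat t$ is close to $\sigma_{u_*}t$.* Given $\mathcal F$ and $\sigma_{u_*}$, the signs at the children of $u_*$ are independent with mean $\theta t\sigma_{u_*}$. Thus
$$\mathbb E\big[\,|\hat t-\sigma_{u_*}t|\ \big|\ \mathcal F\big]\le\frac1{|\theta|\sqrt D}.\tag{4.2}$$
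A $\mathrm{Pois}(d)$ variable exceeds $\sqrt{\log n}$ with probability $n^{-o(1)}$, and $D$ is the maximum of $|U|$ independent such variables. So $D\ge\sqrt{\log n}$ a.a.s.

Let $Y$ and $\hat Y$ be the results at $v$ of running (3.1) from $t\tau_w$ and from $\hat t\tau_w$, respectively. The recursion is odd, so starting it from $\sigma_{u_*}t\tau_w$ produces $\sigma_{u_*}Y$. The maps $\tanh$ and $z\mapsto\operatorname{artanh}(\theta\tanh z)$ are $1$-Lipschitz, and $x\mapsto\operatorname{artanh}(\theta x)$ is $(1-\theta^2)^{-1}$-Lipschitz on $[-1,1]$. Writing $L_R$ for the boundary of $v$'s tree, we obtain
$$|\hat Y-\sigma_{u_*}Y|\le\frac{|L_R|}{1-\theta^2}\,|\hat t-\sigma_{u_*}t|.$$
Since $\mathbb E|L_R|=d^R=(\log\log n)^{O(1)}$, a.a.s. $|L_R|\le(\log n)^{1/8}$. The left side is at most $2$, so (4.2) yields
$$\mathbb E|\hat Y-\sigma_{u_*}Y|\to0.\tag{4.3}$$

*The result is asymptotically optimal.* Given $\mathcal F$, $\sigma_{u_*}$ and all the $\tau_w$, the mean of $\sigma_v$ is $Y$. Using $y\operatorname{sgn}z\ge|y|-2|y-z|$ and (4.3),
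$$\mathbb E[\sigma_{u_*}\sigma_v\operatorname{sgn}\hat Y]=\mathbb E[\sigma_{u_*}Y\operatorname{sgn}\hat Y]\ge\mathbb E|Y|-o(1).$$
The correlation $t$ may depend on the shape of $v$'s tree. However, on each fixed tree the expected absolute magnetization is a nondecreasing function of $|t|$, because a smaller correlation can be simulated by adding noise. Since $|t|\ge\varepsilon_0/3$ a.a.s.,
$$\mathbb E|Y|\ge\mathbb E\big|Y_R^{\varepsilon_0/3}\big|-o(1),$$
and the right side tends to $x_*$ by Theorem 2.6. ∎

### 4.4. Putting it together

*Proof of Theorem 2.5.* Let
$$S=\sigma_{u_*}\cdot\frac1n\sum_v\sigma_v\hat\sigma_v.$$
Since $|U|=o(n)$, Proposition 4.4 gives $\mathbb ES\ge x_*-o(1)$. Since $|S|\le1$, Proposition 4.3 gives $\mathbb E(S-x_*)_+\to0$. Therefore
$$\mathbb E|S-x_*|=2\,\mathbb E(S-x_*)_+-\mathbb E(S-x_*)\to0.$$
The accuracy of Algorithm 1 is $(1+|S|)/2$, so it converges in probability to $p_T(a,b)$. Fixing the algorithm's random choices favorably for each $n$ shows that $p_G\ge p_T$. Proposition 4.3 shows that $p_G\le p_T$. ∎
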